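\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{de}{Definition}
\newtheorem{ex}{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\exc}{ex}

\begin{document}

\title{Optimal bounds on the number of sub-coregraphs\\ for every range of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sub-coregraph is a spanning subgraph in which no vertex has degree one.
Watanabe and Fukumizu bounded the number of sub-coregraphs of a connected
graph in terms of its nullity; their bounds are attained by bouquets and by
3-regular graphs. We extend their theorem to graphs whose degrees lie in
an arbitrary interval $[\delta,\Delta]$, and obtain the optimal exponential
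rates for all $\delta$ and $\Delta$. The upper bound is attained by
infinitely many graphs for every $\delta$, and so is the lower bound for
every even $\Delta$. Sharp bounds in terms of the full degree sequence are
also given. The lower bounds rest on a monotonicity property of
sub-coregraphs, and the upper bounds on a H\"older-type inequality for
tensor networks.
\end{abstract}

\section{Introduction and terminologies}
\subsection{Introduction}
This paper determines how fast the number $Z(G)$ of sub-coregraphs of a
connected graph $G$ can grow with the nullity when the degrees are
restricted.

Sub-coregraphs index the terms of the loop series of Chertkov and Chernyak
\cite{CC}, which expands the ratio of a partition function to its Bethe
approximation. By evaluating their graph polynomial $\theta_G$ at two
points, Watanabe and Fukumizu \cite[Section 4.2]{WF} proved that a connected
graph of nullity $n$ satisfies
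\begin{equation}
2^{n}\leq Z(G)\leq
\Bigl(\frac{5+\sqrt5}{2}\Bigr)^{n-1}+\Bigl(\frac{5-\sqrt5}{2}\Bigr)^{n-1}.
\label{eqWF}
\end{equation}
The upper bound goes back to \cite{WFloop}, and both are reproduced in
\cite{Wthesis}. We know of no later improvement. Equality holds on the left
for bouquets and on the right for 3-regular graphs, so the nullity alone
cannot give more. For degrees between these two extremes, however,
Eq.~(\ref{eqWF}) loses an exponential factor on both sides.

We show that if the degrees lie in $[\delta,\Delta]$, where $\delta\geq3$, then
\begin{equation*}
\lambda_\Delta^{2(n-1)/(\Delta-2)}\leq Z(G)\leq
\sigma_\delta^{2(n-1)/(\delta-2)}+\tau_\delta^{2(n-1)/(\delta-2)}
\end{equation*}
with explicit algebraic constants, and that $\lambda_\Delta$ and
$\sigma_\delta$ are optimal for all $\delta$ and $\Delta$. For even $\Delta$
one may add $1$ on the left, and Eq.~(\ref{eqWF}) is then the case
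$\delta=3$, $\Delta=2n$. For 4-regular graphs, for instance, the bases $2$
and $3.618\ldots$ of Eq.~(\ref{eqWF}) are replaced by $3$ and
$3.181\ldots$. We also prove a lower bound that depends on the whole
degree sequence, and a corresponding upper bound for 2-connected graphs.

The proofs do not use $\theta_G$. For the lower bounds, we show that forcing
additional half-edges into a connected graph essentially never decreases the
number of sub-coregraphs. This allows us to remove the vertices one at a
time by averaging over ways of splitting off two edges. Averaging over
splittings is familiar from Schrijver's bound on Eulerian orientations
\cite{Sch}. For odd $\Delta$ we also change the basis so that all weights
become nonnegative. This is the gauge transformation of \cite{CC}, which
Borb\'enyi and Csikv\'ari \cite{BC} used in the same way to reprove
Schrijver's bound.

For the upper bounds, we regard $Z(G)$ as the value of a tensor network.
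Bounding such a value by operator norms along an acyclic orientation is a
known technique; see Mingo and Speicher \cite{MS} and, for recent uses,
\cite{CCW,FMPW}. It loses a factor at each source and sink. The additional
ingredient here is a pair of norm bounds that is preserved under contraction
and removes this loss.

Section \ref{secterm} fixes the terminology, and Section \ref{secmain}
states the main theorem together with the extremal examples. The lower
bounds are proved in Section \ref{seclower} and the upper bounds in Section
\ref{secupper}. These two sections are independent of each other.

\subsection{Basic terminologies and definitions}\label{secterm}
Graphs $G=(V,E)$ are finite and may have loops and parallel edges. The degree
of a vertex $i$ is $d_i$, where a loop counts twice. A {\it sub-coregraph} is
a set $s\subset E$ such that $(V,s)$ has no vertex of degree one, and $Z(G)$
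is the number of these sets.

A connected graph has {\it nullity} $n=|E|-|V|+1$. If $n\geq2$, its
{\it kernel} is obtained by repeatedly deleting vertices of degree one and
then suppressing the vertices of degree two. These operations change neither
$n$ nor $Z$, and
\begin{equation}
\sum_{i\in V}(d_i-2)=2(n-1). \label{eqnullity}
\end{equation}

Loops are ignored when we speak of cut vertices and blocks. If $G$ has a cut
vertex, an {\it end block} is a block $B$ containing exactly one cut vertex
$w$ of $G$, and we call $B-w$ an {\it end piece} at $w$. In that case, every
component of $G-z$ contains an end piece, for every vertex $z$.

A {\it leg} is a half-edge attached to a vertex. A function of the subsets
$x$ of a set of $k$ legs is identified with a tensor in
$(\mathbb{R}^2)^{\otimes k}$, where the first coordinate of $\mathbb{R}^2$
stands for an absent leg. We put $W(x)=1$ if $|x|=1$ and $W(x)=0$ otherwise.
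Consider a vertex with $l$ loops and $k$ other edges. Summing over the
subsets of its loops gives it the tensor $2^l-W$ on $k$ legs, and $Z(G)$ is
the contraction of these tensors along the edges.

\section{Bounds on number of sub-coregraphs}\label{secmain}

\subsection{Definition of constants}
\begin{de}
For $d\geq3$, let $\sigma_d>\tau_d>0$ be the square roots of the eigenvalues
of
\begin{equation*}
M_d:=\begin{pmatrix}2^{d-1}-d+1&2^{d-1}-d\\ 2^{d-1}-d&2^{d-1}-1\end{pmatrix}.
\end{equation*}
Let $\lambda_d:=2^{d/2}-1$ if $d$ is even, and
\begin{equation*}
\lambda_d:=\max_{v_0^2+v_1^2=1}
\bigl(2^{(d-3)/2}(v_0+v_1)^3-3v_0^2v_1\bigr)\qquad\text{if $d$ is odd.}
\end{equation*}
\end{de}

For $d=3$ we have $\lambda_3^2=\sigma_3^2=(5+\sqrt5)/2$ and
$\tau_3^2=(5-\sqrt5)/2$. The first growth rates per unit of nullity are as
follows.
\begin{center}
\begin{tabular}{c|ccccc}
$d$&3&4&5&6&7\\ \hline
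$\lambda_d^{2/(d-2)}$&3.618&3&2.783&2.646&2.539\\
$\sigma_d^{2/(d-2)}$&3.618&3.182&2.908&2.724&2.594
\end{tabular}
\end{center}

\subsection{Main theorem and extremal graphs}
\begin{thm}\label{thmmain}
Let $3\leq\delta\leq\Delta$ be integers. Let $G$ be a connected graph of
nullity $n\geq2$ whose kernel has all degrees in $[\delta,\Delta]$. Then
\begin{equation*}
\lambda_\Delta^{2(n-1)/(\Delta-2)}\leq Z(G)\leq
\sigma_\delta^{2(n-1)/(\delta-2)}+\tau_\delta^{2(n-1)/(\delta-2)}.
\end{equation*}
If $\Delta$ is even, $1$ may be added to the left-hand side, and the
resulting bound is attained by infinitely many $\Delta$-regular graphs. The
upper bound is attained by infinitely many $\delta$-regular graphs. If
$\Delta$ is odd, there are connected $\Delta$-regular graphs with
$|V|\to\infty$ and $Z^{1/|V|}\to\lambda_\Delta$.
\end{thm}

Note that $2(n-1)/(d-2)=|V|$ for a $d$-regular graph. The upper bound for
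$\delta=3$ is that of Eq.~(\ref{eqWF}). It is an equality when the kernel is
3-regular \cite{WF}, which also settles $\Delta=3$. The other cases follow
from Theorems \ref{thmlower}, \ref{thmodd} and \ref{thmupper}, Proposition
\ref{propsharp}, and the next two examples. For odd $\Delta\geq5$ we
determine the optimal base, but not the exact minimum for a given $n$.

\begin{ex}\label{exring}
Attach $l_i$ loops to the $i$-th vertex of a cycle. With $J$ the all-ones
$2\times2$ matrix,
$Z=\tr\prod_i\bigl((2^{l_i}-1)J+I\bigr)=1+\prod_i(2^{d_i/2}-1)$.
\end{ex}

\begin{ex}
In a cycle of even length $N$, replace every second edge by $d-1$ parallel
edges. Two vertices joined by $d-1$ edges, with one leg at each, have the
tensor $M_d$. Hence $Z=\tr M_d^{N/2}=\sigma_d^N+\tau_d^N$.
\end{ex}

\section{Lower bounds}\label{seclower}

In this section a graph may have one distinguished vertex $o$, the
{\it ground}. All other vertices are {\it constrained}, and $Z(G)$ counts the
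edge sets in which no constrained vertex has degree one. We put $d_o=0$ if
there is no ground.

\subsection{Monotonicity}
Let $H$ be a graph with legs $a=1,\ldots,k$ attached at vertices $y_a$. For a
set $x$ of legs, let $T(x)$ be the number of $s\subset E(H)$ such that no
constrained vertex has degree one in $s\cup x$. We write $T(a)$ for
$T(\{a\})$, and $\bar T_j$ for the average of $T(x)$ over $|x|=j$. A function
is {\it monotone} if it does not decrease when $x$ is enlarged.

\begin{lem}\label{lemmono}
Let $H$ be connected.
\begin{itemize}
\item[\rm(a)] If $H$ has a ground, then $T$ is monotone.
\item[\rm(b)] If $H$ has no ground, then $T+W$ is monotone.
\item[\rm(c)] If every $y_a$ is joined by two different paths to a vertex
that has a loop, then $T$ is monotone.
\end{itemize}
\end{lem}
\begin{proof}
Let $a\notin x$, and let $s$ be counted by $T(x)$. Let $U$ consist of the
ground, if any, and the vertices of positive degree in $s\cup x$. Suppose
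that $U\neq\emptyset$. Choose a path from $y_a$ that meets $U$ exactly in its
last vertex; it has length zero if $y_a\in U$. Adding its edges to $s$ gives
a set $s'$ counted by $T(x\cup\{a\})$.

A subset of $s'$ counted by $T(x)$ contains no edge of the path, since the
first such edge would start at a constrained vertex of degree one. Thus $s$
is the largest such subset, and $s'$ determines both $s$ and the path.

The case $U=\emptyset$ occurs only if there is no ground and
$x=s=\emptyset$. Hence $T(x)\leq T(x\cup\{a\})$ for $x\neq\emptyset$, (a)
holds, and always $T(\emptyset)\leq T(a)+1$. In (c), a set $s$ consisting of
one loop has two images, which makes up for $s=\emptyset$.

Finally, if there is no ground, a path from $y_a$ to $y_b$ is counted by
$T(\{a,b\})$ but has no subset counted by $T(a)$. Therefore
$T(a)+1\leq T(\{a,b\})$, which completes (b).
\end{proof}

\subsection{Elimination of a vertex}
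Let $w$ be a constrained vertex with $l$ loops and $k\geq1$ other edges. We
regard the latter as legs of $G-w$, with tensor $T$. Let $G_0$ be obtained by
deleting the loops at $w$ and merging $w$ into the ground; if there is no
ground, $w$ becomes the ground. Then
\begin{equation}
Z(G_0)=\sum_xT(x),\qquad Z(G)=2^lZ(G_0)-\sum_aT(a). \label{eqground}
\end{equation}
For legs $a\neq b$, let $G_{ab}$ be obtained by replacing the edges $a,b$
with one edge $y_ay_b$ and then treating $w$ in the same way. If $k=2$, we
simply delete $w$. Thus $Z(G_{ab})$ is the sum of $T(x)$ over the sets $x$
that contain both or neither of $a,b$. The remaining constrained vertices
keep their degrees, while $d_o$ increases by $k$ in $G_0$ and by $k-2$ in
$G_{ab}$.

\begin{lem}\label{lemelim}
Let $G-w$ be connected. Put $\epsilon=0$ if $G$ has a ground, and
$\epsilon=1$ otherwise.
\begin{itemize}
\item[\rm(a)] If $k=1$, then $Z(G)=(2^l-1)Z(G_0)+Z(G-w)$.
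\item[\rm(b)] If $k\geq2$ and $p=k2^{-k}$, then $2p\leq1$ and
\begin{equation*}
Z(G)\geq(2^l-2p)Z(G_0)+\frac{2p}{\binom k2}\sum_{a<b}Z(G_{ab})
+k(1-2^{2-k})\epsilon.
\end{equation*}
\end{itemize}
\end{lem}
\begin{proof}
Part (a) follows from Eq.~(\ref{eqground}). For (b), Lemma \ref{lemmono}
gives $\bar T_j\geq\bar T_1+\epsilon$ for $j\geq2$. The average of
$Z(G_0)-Z(G_{ab})$ over all pairs is therefore
\begin{equation*}
\sum_{j=1}^{k-1}2\binom{k-2}{j-1}\bar T_j\geq
2^{k-1}\bar T_1+(2^{k-1}-2)\epsilon.
\end{equation*}
Multiply by $2p$, and use $\sum_aT(a)=k\bar T_1$ in Eq.~(\ref{eqground}).
\end{proof}

\subsection{Bound by degree sequence}
Put $\kappa_k:=k2^{-k/2}$. Its maximum over even $k$ is $\kappa_2=\kappa_4=1$,
and its maximum over odd $k$ is $\kappa_3=3/(2\sqrt2)$. For $d\geq2$, define
\begin{equation*}
b(d):=\begin{cases}2^{d/2}-1&\text{if $d$ is even,}\\
2^{d/2}-\kappa_3&\text{if $d$ is odd.}\end{cases}
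\end{equation*}
The difference $b(d)^2-b(d-1)b(d+1)$ equals $2^{d/2}/4-1/8$ for even $d$ and
$1/8$ for odd $d$. Hence $b$ is log-concave, with $b(2)=1$ and $b(3)<2$.

\begin{thm}\label{thmlower}
If $G$ is connected, has no ground, and has all degrees at least $2$, then
\begin{equation*}
Z(G)\geq1+\prod_{i\in V}b(d_i).
\end{equation*}
\end{thm}
\begin{proof}
We prove more generally that $Z(G)\geq\epsilon+2^{d_o/2}\prod_{i\neq o}b(d_i)$
for connected graphs whose constrained degrees are at least $2$. We use
induction on the number of constrained vertices. Equality holds if $|V|=1$.
Otherwise we may suppress the constrained vertices of degree $2$, and so
assume that there are none.

A connected graph with $|V|\geq2$ has two vertices that are not cut vertices.
Let $w$ be a constrained one, of degree $d=k+2l$, and put
$\Pi=2^{d_o/2}\prod_{i\neq o,w}b(d_i)$. The graphs $G_0$ and $G_{ab}$ are
connected. If $k\geq2$, Lemma \ref{lemelim}.(b) and the induction hypothesis
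give
\begin{equation*}
Z(G)-\epsilon\geq\bigl((2^l-2p)2^{k/2}+2p\,2^{k/2-1}\bigr)\Pi
=(2^{d/2}-\kappa_k)\Pi\geq b(d)\Pi,
\end{equation*}
since $k\equiv d \pmod 2$. The term $\epsilon$ is supplied by $G_{ab}$ if
$k=2$, and by the last term of the lemma if $k\geq3$.

If $k=1$, deleting $w$ lowers one degree by one. By log-concavity this
divides $\Pi$ by less than $2$. Lemma \ref{lemelim}.(a) then gives
$Z(G)-\epsilon\geq\bigl((2^l-1)\sqrt2+\frac12\bigr)\Pi\geq b(d)\Pi$.
\end{proof}

Log-concavity also gives $b(d)\geq b(\Delta)^{(d-2)/(\Delta-2)}$ for
$2\leq d\leq\Delta$. With Eq.~(\ref{eqnullity}), this proves the lower bound
of Theorem \ref{thmmain} for even $\Delta$.

\begin{remark}
No value $b(d)$ can be increased, even at the cost of a constant factor.
Example \ref{exring} gives equality for every even degree sequence. For odd
$d$, take a connected 3-regular graph on $N$ vertices and add $(d-3)/2$ loops
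at each vertex. Then subdivide each original edge by a vertex with $h$ loops.
As $h\to\infty$, the tensor of a new vertex divided by $b(2h+2)$ tends to
$J/2$, so $Z/\prod_ib(d_i)\to1$ for every $N$.
\end{remark}

\subsection{Odd $\Delta$ case}
The graphs in the last remark have unbounded degrees. When the degrees are at
most an odd number $\Delta$, the base $b(\Delta)$ can be raised to
$\lambda_\Delta$. Throughout this subsection, $\Delta=2L+3$ with $L\geq1$,
$R=2^{L+3}$, $\lambda=\lambda_\Delta$ and $\mu=\lambda^{1/(\Delta-2)}$. A
constrained vertex is {\it tight} if it has $L$ loops and three other edges.
Its tensor $F=2^L-W$ has the cubic form $f(v)=2^L(v_0+v_1)^3-3v_0^2v_1$.

\subsubsection{Numerical estimates}
Write $v=(\cos(\frac\pi4+\varphi),\sin(\frac\pi4+\varphi))$, $c=\cos\varphi$
and $t=\tan\varphi$. Then
\begin{equation}
f(v)=2^{-3/2}c^3\,(R-3+3t+3t^2-3t^3). \label{eqf}
\end{equation}
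The critical points on the circle are given by $t^3+5t^2+(R-5)t=1$, whose
left-hand side is increasing. From now on, $v$, $c$ and $t$ refer to the
maximum point. Thus $f(v)=\lambda$, $c>0$ and $0<t<1/(R-5)\leq1/11$.

\begin{lem}\label{lemnum}
We have $\mu<1.68$, $\;(2^{\Delta/2}-\kappa_5)c^\Delta\geq\lambda$, and
$(2^{d/2}-\kappa_3)c^d\geq\mu^{d-2}$ for $3\leq d\leq\Delta-1$.
\end{lem}
\begin{proof}
Eq.~(\ref{eqf}) gives $\lambda<4.71$ for $\Delta=5$ and
$\lambda<2^{\Delta/2}$ in general. The first assertion follows.

The second is equivalent to $(R-\frac52)c^{2L}\geq R-3+3t+3t^2-3t^3$. As
$c^{2L}\geq1-Lt^2$, it suffices that $3t+3t^2+LRt^2\leq\frac12$. With
$1/(R-5)$ in place of $t$, this expression is less than $0.43$ at $L=1$ and
decreases in $L$.

For the third, consider the concave function
$g(d)=\ln(2^{d/2}-\kappa_3)+d\ln c-(d-2)\ln\mu$. We have
$g(3)\geq\ln(1.746/1.68)>0.038$. By Eq.~(\ref{eqf}),
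\begin{equation*}
-(\Delta-4)\,g(\Delta)\leq(2L-1)\Bigl(\frac{3t+3t^2}{R-3}+Lt^2\Bigr)<0.032,
\end{equation*}
where again $L=1$ is the worst case. Concavity now gives $g(\Delta-1)>0$, and
hence $g>0$ on $[3,\Delta-1]$.
\end{proof}

\subsubsection{Elimination of a cut vertex}
Tight vertices have to be kept until the end of the induction. We therefore
also need to eliminate cut vertices.

\begin{lem}\label{lemcut}
Let $G$ be connected, with constrained degrees in $[3,\Delta]$. Assume that
every constrained vertex that is not a cut vertex is tight. Let $w$ be a
constrained cut vertex with $k$ non-loop edges. Then
$\sum_aT(a)\leq p\,Z(G_0)$, where
\begin{equation*}
p=k2^{-k}\quad\text{if }k\leq5,\qquad
p=\frac{k}{2^k-1}\Bigl(\frac{32}{29}\Bigr)^{k/3}\quad\text{if }k\geq6.
\end{equation*}
\end{lem}
\begin{proof}
Let the components $H_j$ of $G-w$ have $k_j$ legs and tensors $T_j$, so that
$T=\bigotimes_jT_j$. If $H_j$ has no ground, it contains an end piece $B-z$
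consisting of tight vertices. In particular $T_j(\emptyset)\geq2^L$.

We first show that $T_j$ is monotone if $k_j\leq2$. By Lemma
\ref{lemmono}.(a), we may assume that $H_j$ has no ground. If $z\neq w$, then
no $y_a$ lies in $B-z$. Since $B$ is not a bridge, there are two paths in
$H_j$ from $y_a$ to any vertex of $B-z$. If $z=w$, then $H_j$ consists of
$N\geq2$ tight vertices. It has $(3N-k_j)/2\geq N$ non-loop edges, and hence
a cycle that is not a loop. Each $y_a$ is joined by two paths to some vertex
of this cycle. In both cases Lemma \ref{lemmono}.(c) applies.

Suppose that $k\geq6$, so that $L\geq2$. Replace each non-monotone $T_j$ by
$T_j+W$. There are at most $k/3$ of them. All values of $T_j+W$ are at least
$4$, so the sum of $T_j$ is at least $1-k_j2^{-k_j}/4\geq29/32$ times that of
$T_j+W$. The resulting product $T'\geq T$ is monotone, and so
$\sum_aT'(a)\leq\frac{k}{2^k-1}\sum_xT'(x)$. This gives the assertion.

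Suppose that $k\leq5$. Let $k_1$ be the largest $k_j$, and put $r=k-k_1\geq1$.
Then $S=\bigotimes_{j>1}T_j$ is monotone. Put $A=T_1(\emptyset)$, and let
$A'$ be the average of $T_1$ over single legs. We have
$\sum_aT(a)=\sum_xS(x)g(x)$, where $g(x)$ equals $k_1A'$, $A$ or $0$
according as $|x|=0$, $|x|=1$ or $|x|\geq2$. Here $k_1A'\geq A$: either $T_1$
is monotone, or $k_1\geq3$, $A\geq2$ and $A'\geq A-1$. Chebyshev's sum
inequality, applied to the averages $\bar S_j$, gives
\begin{equation*}
\sum_aT(a)\leq2^{-r}(k_1A'+rA)\sum_xS(x).
\end{equation*}
It remains to prove $k_1A'+rA\leq k2^{-k_1}\sum_xT_1(x)$. If $T_1$ is
monotone, this is Chebyshev's inequality again. Otherwise put
$D=A'+1-A\geq0$. By Lemma \ref{lemmono}.(b),
\begin{equation*}
\sum_xT_1(x)\geq2^{k_1}(A'+1)-k_1-D,
\end{equation*}
while $k_1A'+rA=k(A'+1)-k_1-rD$. The inequality follows because
$k\leq5<2^{k_1}$.
\end{proof}

\subsubsection{Bound and its optimality}
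\begin{thm}\label{thmodd}
If $G$ is connected, has no ground, and has all degrees in $[2,\Delta]$, then
$Z(G)\geq\lambda^{2(n-1)/(\Delta-2)}$.
\end{thm}
\begin{proof}
Put $\gamma=v_0+v_1=\sqrt2\,c$. Allowing a ground of any degree, we prove
$Z(G)\geq\gamma^{d_o}\prod_{i\neq o}\mu^{d_i-2}$ by induction on the number
of constrained vertices. The case $|V|=1$ follows from Lemma \ref{lemnum}. As
before, we may assume that no constrained vertex has degree $2$.

Suppose that some constrained vertex is not tight. Choose such a vertex $w$,
if possible not a cut vertex. Let $d=k+2l$ be its degree, and put
$\Pi=\gamma^{d_o}\prod_{i\neq o,w}\mu^{d_i-2}$. Then
\begin{equation*}
Z(G)\geq(2^l-p)\gamma^k\,\Pi,
\end{equation*}
where $p$ is given as follows.
\begin{itemize}
\item If $w$ is not a cut vertex and $k\geq2$, then $p=k2^{-k}$, by Lemma
\ref{lemelim}.(b) and $\gamma^{-2}\geq\frac12$.
\item If $w$ is not a cut vertex and $k=1$, then $p=0.58$. Indeed, Lemma
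\ref{lemelim}.(a) gives at least the factor $(2^l-1)\gamma+1/1.68$.
\item If $w$ is a cut vertex, then $p$ is that of Lemma \ref{lemcut}, by
Eq.~(\ref{eqground}). In this case $p2^{k/2}<0.93$ for $k=6$, and
$p2^{k/2}<0.79$ for $k\geq7$.
\end{itemize}
Thus $p2^{k/2}\leq\kappa_3$ in all cases. If $d=\Delta$, then $k$ is odd and
$k\neq3$, so $p2^{k/2}\leq\kappa_5$. Lemma \ref{lemnum} therefore gives
$(2^l-p)\gamma^k\geq(2^{d/2}-p2^{k/2})c^d\geq\mu^{d-2}$, as required.

Suppose finally that all constrained vertices are tight. We evaluate the
contraction in the orthonormal basis $v$, $u=(v_1,-v_0)$. Note that
$1<v_1/v_0=(1+t)/(1-t)<1.2$. The components of $F$ are
\begin{align*}
F(v,v,v)&=\lambda,\qquad F(v,v,u)=0,\\
F(v,u,u)&=2^L(v_0+v_1)(v_1-v_0)^2+v_1(2v_0^2-v_1^2)>0,\\
F(u,u,u)&=2^L(v_1-v_0)^3+3v_0v_1^2>0,
\end{align*}
where the zero expresses that $v$ is critical. The ground has the tensor
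$(1,1)^{\otimes d_o}$, and $(1,1)=\gamma v+(v_1-v_0)u$. Hence all terms of the
contraction are nonnegative. The term with $v$ on every edge is the claimed
bound.
\end{proof}

\begin{prop}\label{propsharp}
There are connected $\Delta$-regular graphs with $|V|\to\infty$ and
$Z^{1/|V|}\to\lambda$.
\end{prop}
\begin{proof}
Let $N$ be even. Take $N$ vertices, each with $L$ loops and three legs, and
join the $3N$ legs in pairs. Let $\xi$ be a standard Gaussian vector in
$\mathbb{R}^2$. By Wick's formula, the sum of $Z$ over all $(3N-1)!!$
pairings is
\begin{equation*}
\mathbb{E}f(\xi)^N\leq\lambda^N\,\mathbb{E}|\xi|^{3N}=\lambda^N(3N)!!.
\end{equation*}
So some pairing has $Z\leq3N\lambda^N$, and one of its components satisfies
$Z^{1/|V|}\leq\lambda(3N)^{1/N}$. Each component has $Z>\lambda^{|V|}$, since
the term with $u$ on every edge is positive. Therefore the sizes of the
chosen components tend to infinity with $N$.
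\end{proof}

\section{Upper bounds}\label{secupper}

\subsection{Inequality for tensor networks}
In this subsection a leg may carry any finite-dimensional Euclidean space.
We write $\|T\|$ for the Euclidean norm of a tensor. A {\it flattening} of $T$
is the matrix obtained by dividing its legs into two nonempty sets.

\begin{de}
Let $P\geq Q\geq0$. A tensor $T$ has {\it type} $(P,Q)$ if
$\|T\|^2\leq P^2+Q^2$ and all its flattenings have operator norm at most $P$.
\end{de}

The squared singular values of any flattening $X$ of such a tensor are weakly
majorized by $(P^2,Q^2,0,\ldots)$. In particular, its Schatten norms satisfy
\begin{equation}
\|X\|_p\leq(P^p+Q^p)^{1/p}\qquad\text{for }p\geq2. \label{eqschatten}
\end{equation}
See \cite{Bhatia} for majorization, von Neumann's trace inequality and
H\"older's inequality for Schatten norms.

A {\it network} is a loopless graph with a tensor at each vertex. Each leg of
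a tensor either belongs to an edge or is {\it open}. Contracting along all
edges gives a tensor on the open legs.

\begin{lem}\label{lemtype}
Let $K$ be a connected network whose tensors have types $(P_i,Q_i)$. Assume
that for every vertex $z$, every component of $K-z$ has an open leg of $K$.
Then the tensor of $K$ has type $(\prod_iP_i,\prod_iQ_i)$.
\end{lem}
\begin{proof}
Suppose first that there are two vertices, so that both have open legs. Let
$X$ and $Y$ be the flattenings that separate the shared legs from the open
ones. Von Neumann's inequality and weak majorization give
\begin{equation*}
\|XY\|^2\leq\sum_js_j(X)^2s_j(Y)^2\leq P_1^2P_2^2+Q_1^2Q_2^2,
\end{equation*}
where $s_j$ denotes the $j$-th largest singular value.

Now divide the open legs into nonempty sets of inputs and outputs. After
renumbering, the first tensor has an input and the second has an output. The
flattening is then a product $(I\otimes Y')(X'\otimes I)$. Here $X'$ maps the
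inputs of the first tensor to its other legs, and $Y'$ maps the shared legs
and the inputs of the second tensor to its outputs. Both are flattenings, so
the operator norm is at most $P_1P_2$.

In general, $K$ has a vertex $y$ with an open leg that is not a cut vertex;
if $K$ has a cut vertex, take $y$ in an end piece. The network $K-y$
satisfies the hypothesis when the edges to $y$ are regarded as open legs. It
also has an open leg of $K$. Apply induction to $K-y$, and then the case of
two vertices.
\end{proof}

We use the $st$-numbering theorem \cite{LEC} in the following form. A
connected graph without cut vertices has an ordering of its vertices, ending
at any prescribed vertex, in which all initial and final segments induce
connected subgraphs.

\begin{prop}\label{prophoelder}
Consider a connected network with at least two vertices, no cut vertex and no
open leg. Let its tensors have types $(P_i,Q_i)$ with $P_i>Q_i>0$. Assume that
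no weight $\omega_i=\ln(P_i/Q_i)$ exceeds half of $\Omega=\sum_i\omega_i$. Then
its value is at most $\prod_iP_i+\prod_iQ_i$ in absolute value.
\end{prop}
\begin{proof}
Since there is no cut vertex, Lemma \ref{lemtype} applies to every connected
proper subnetwork. Take an $st$-numbering, and let $w$ be the first vertex at
which the accumulated weight reaches $\Omega/2$. If it equals $\Omega/2$,
divide the network after $w$. Both parts have $Q/P=e^{-\Omega/2}$, and the
Cauchy--Schwarz inequality gives the result.

Otherwise divide it into the vertices before $w$, the vertex $w$, and the
vertices after $w$. These parts are nonempty, connected and pairwise
adjacent, and their weights $\Omega_1,\Omega_2,\Omega_3$ are at most
$\Omega/2$. The value is the trace of a product of three flattenings. Apply
H\"older's inequality with the exponents $p_j=\Omega/\Omega_j\geq2$. By
Eq.~(\ref{eqschatten}), the result is at most
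$\prod_iP_i\cdot\prod_{j=1}^3(1+e^{-\Omega})^{1/p_j}=(1+e^{-\Omega})\prod_iP_i$.
\end{proof}

\subsection{Singular values of vertex tensors}
Let $F_d=1-W$ be the tensor of a loopless vertex of degree $d\geq3$. Its
flattening with one leg on one side has the Gram matrix $M_d$, and hence the
singular values $\sigma_d,\tau_d$. We have
\begin{equation*}
\sigma_d^2+\tau_d^2=\|F_d\|^2=2^d-d,\qquad
\sigma_d^2\tau_d^2=d2^{d-1}-d^2+d-1.
\end{equation*}
The characteristic polynomial of $M_d$ takes the value $-(d/2-1)^2$ at $d/2$.
Therefore
\begin{equation}
\tau_d^2<d/2,\qquad\sigma_d^2>2^d-3d/2. \label{eqsigma}
\end{equation}
For $d=4,5,6$, the numbers $\sigma_d^2,\tau_d^2$ are $6\pm\sqrt{17}$,
$(27\pm\sqrt{493})/2$ and $29\pm\sqrt{680}$, respectively.

The other flattenings have smaller norms. To quantify this, put
$\eta_4=\frac12$, $\eta_5=6$, $\eta_6=27$, and $\eta_d=\frac25\cdot2^d$ for
$d\geq7$. Then
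\begin{equation}
\eta_5\geq\tau_5^4,\qquad\eta_d\geq\tfrac d2\,\tau_d^4\quad\text{for }d\geq6.
\label{eqeta}
\end{equation}

\begin{lem}\label{lemgap}
Let $2\leq k\leq d-2$, and let $s$ be the operator norm of the flattening of
$F_d$ with $k$ legs on one side.
\begin{itemize}
\item[\rm(a)] $s^2\leq\sigma_d^2\exp(-\eta_d/\sigma_d^4)$.
\item[\rm(b)] The contraction of two copies of $F_d$ along $k$ edges has
squared norm at most $\sigma_d^4+\tau_d^4-2\eta_d$.
\end{itemize}
In particular, $F_d$ has type $(\sigma_d,\tau_d)$ for every $d\geq3$.
\end{lem}
\begin{proof}
Put $r=d-k$, and assume $k\leq r$. Put $k'=2^k-k-1$ and $r'=2^r-r-1$. Group the
rows and the columns according as $0$, $1$ or more legs are present. The
flattening has the block pattern
$\left(\begin{smallmatrix}1&0&1\\0&1&1\\1&1&1\end{smallmatrix}\right)$, with
row multiplicities $1,k,k'$ and column multiplicities $1,r,r'$. By the
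Cauchy--Binet formula, the elementary symmetric functions of its three
nonzero squared singular values are $e_1=2^d-d$,
\begin{equation*}
e_2=kr+dk'r'+k(r+1)r'+r(k+1)k',\qquad e_3=krk'r'.
\end{equation*}
We claim that
\begin{equation}
h:=s^2(e_1-s^2)=e_2-e_3/s^2\geq\sigma_d^2\tau_d^2+\eta_d. \label{eqh}
\end{equation}
An all-ones submatrix shows that $s^2\geq(2^k-1)(2^r-1)$. For $d=4$ this gives
$h\geq20-\frac49$, while $\sigma_4^2\tau_4^2=19$. For $d=5$ it gives
$h\geq67-\frac{24}{21}$, while $\sigma_5^2\tau_5^2=59$. In general
$h\geq e_2-kr$, that is,
\begin{equation*}
h-\sigma_d^2\tau_d^2\geq
2^d\Bigl(\frac d2-\frac{k^2+r}{2^k}-\frac{r^2+k}{2^r}\Bigr)+(k-r)^2+d^2-d+1.
\end{equation*}
For $d=6$ the right-hand side is $27$ or $31$. Let $d\geq7$. If $k=2$, the
bracket is $13/32$ at $d=7$ and increases with $d$. If $k\geq3$, it is at least
$\frac d2-\frac{d+6}8-\frac54\geq\frac58$. This proves Eq.~(\ref{eqh}).

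Eq.~(\ref{eqh}) says that $(\sigma_d^2-s^2)(s^2-\tau_d^2)\geq\eta_d$. Hence
$\sigma_d^2-s^2\geq\eta_d/\sigma_d^2$, which gives (a). The squared norm in (b)
is the sum of the fourth powers of the singular values. It is at most
$s^4+(e_1-s^2)^2=e_1^2-2h$.
\end{proof}

\subsection{Bound by degree sequence}
\begin{thm}\label{thmblock}
Let $G$ be connected and loopless, with no cut vertex and all degrees at least
$3$. Then
\begin{equation*}
Z(G)\leq\prod_{i\in V}\sigma_{d_i}+\prod_{i\in V}\tau_{d_i}.
\end{equation*}
\end{thm}
\begin{proof}
Proposition \ref{prophoelder} applies unless one vertex $w$ has more than half
of the weight. In that case write $\sigma,\tau$ for its constants. By Lemma
\ref{lemtype}, the tensor $T$ of $G-w$ has type $(P,Q)$, where $P$ and $Q$ are
the products over $i\neq w$, and $\tau/\sigma<Q/P$.

The singular value decomposition of $F_{d_w}$ across one leg gives
$Z(G)=\sigma\alpha+\tau\beta$. Here $\alpha$ and $\beta$ are the inner products
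of $T$ with two orthonormal tensors of rank one across that leg. Thus
$\alpha\leq P$ and $\alpha^2+\beta^2\leq P^2+Q^2$, and so
\begin{equation*}
Z(G)=\frac\tau Q(P\alpha+Q\beta)+\Bigl(\sigma-\frac{\tau P}Q\Bigr)\alpha
\leq\sigma P+\tau Q.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
Theorem \ref{thmblock} does not extend to all connected graphs. Attach one
loop to each leaf of a star with $d$ leaves. Then $Z=3^d-d2^{d-1}$, whereas the
right-hand side is $O((\sqrt2\,\sigma_3)^d)$ and $\sqrt2\,\sigma_3<2.7$. We do
not know whether it extends to all connected graphs of minimum degree at
least $4$.
\end{remark}

\subsection{Bound by minimum degree}
Fix $\delta\geq4$, and write $\sigma,\tau,\eta$ for
$\sigma_\delta,\tau_\delta,\eta_\delta$. Put $\rho=\tau/\sigma$ and
$m_i=(d_i-2)/(\delta-2)$. By Eq.~(\ref{eqsigma}), $\rho^2\leq1/\delta$. The
next lemma says that a vertex of degree greater than $\delta$ has room to
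spare.

\begin{lem}\label{lemslack}
For $d>\delta$,
\begin{equation*}
(2^d-d)(1+\rho^2)^{d/\delta}\leq\sigma^{2(d-2)/(\delta-2)},
\end{equation*}
except that for $(\delta,d)=(4,5)$ the exponent $d/\delta$ is replaced by $1$.
\end{lem}
\begin{proof}
For $(\delta,d)=(4,5)$ and $(5,6)$, the two sides are separated by $32.1$ and
$70$, respectively. In the other cases we prove the inequality with $2^d$ in
place of $2^d-d$. Raising $d$ by one multiplies the left-hand side by
$2(1+\rho^2)^{1/\delta}$. It multiplies the right-hand side by the larger
number $2(4\sigma^2/2^\delta)^{1/(\delta-2)}\geq2\cdot2.5^{1/(\delta-2)}$. So only
the smallest $d$ has to be checked.

For $(4,6)$ and $(5,7)$, the two sides are separated by $100$ and $200$. Let
$\delta\geq6$, $d=\delta+1$ and $y=\delta2^{-\delta}\leq3/32$. By
Eq.~(\ref{eqsigma}), $\sigma^2\geq2^\delta(1-1.5y)$ and $\rho^2\leq0.6y$. After
division by $2\sigma^2$, the left-hand side is at most
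$e^{0.7y}/(1-1.5y)\leq e^{2.5y}$, and the right-hand side is at least
$3^{1/(\delta-2)}$. Finally, $2.5y(\delta-2)\leq15/16<\ln3$.
\end{proof}

\begin{thm}\label{thmupper}
Let $G$ be connected with all degrees at least $\delta\geq4$, and put
$m=\sum_im_i=2(n-1)/(\delta-2)$. Then $Z(G)\leq\sigma^m+\tau^m$. If $G$ has a cut
vertex, then $Z(G)\leq\sigma^m$.
\end{thm}
\begin{proof}
Suppose that $G$ has one vertex, of degree $d$. Then $Z(G)^2=2^d$. We have
$\sigma^{2m}+\tau^{2m}\geq2^d-d$, by Lemma \ref{lemslack} if $d>\delta$. Moreover
$(\sigma\tau)^m\geq\delta^m\geq\delta m\geq d$, and the assertion follows. From
now on $|V|\geq2$.

\medskip
\noindent{\it Classification of vertices.}
For a vertex set $K$ with tensor $T_K$, define its {\it excess} by
\begin{equation*}
\exc(K):=\|T_K\|^2\prod_{i\in K}\sigma^{-2m_i}.
\end{equation*}
By the Cauchy--Schwarz inequality, the excess is submultiplicative on disjoint
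sets. Call a vertex {\it light} if its excess is at most $1$, and {\it plain}
if it is loopless of degree $\delta$.

A vertex of degree $d$ with $l$ loops and $k\geq1$ other edges has squared norm
$2^d-k(2^{l+1}-1)\leq2^d-d$. If $d>\delta$, it is light by Lemma
\ref{lemslack}. If $d=\delta$ and $l\geq1$, then $k(2^{l+1}-1)\geq3\delta/2$
unless $(k,l)=(1,2)$, so it is light by Eq.~(\ref{eqsigma}). The exception
occurs only for $\delta=5$. We call such a vertex {\it special}; its tensor is
the vector $(4,3)$, and its excess is $25/\sigma^2<1.017$. In every case, the
tensor of the vertex $i$ has type $(\sigma^{m_i},\tau^{m_i})$.

\medskip
\noindent{\it Graphs without cut vertices.}
Proposition \ref{prophoelder} applies unless $m_w>m/2$ for some $w$. Then
$d_w>\delta$. Lemma \ref{lemtype} gives $\exc(V\setminus\{w\})\leq1+\rho^2$, and
Lemma \ref{lemslack} gives $\exc(V)\leq1$. This means $Z(G)\leq\sigma^m$.

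\medskip
\noindent{\it Graphs with cut vertices.}
Call an end piece {\it bad} if it has no light vertex. Let $K$ be a bad end
piece joined to its cut vertex by $k$ edges. Either $K$ is a single special
vertex, or it consists of plain vertices and $k\geq2$. In the second case,
Lemma \ref{lemtype} gives
\begin{equation}
\exc(K)\leq1+\rho^{2|K|}, \label{eqpiece}
\end{equation}
and $k$ is even if $\delta$ is even.

\begin{claim}\label{claim1}
If $K$ is a bad end piece with $3\leq k\leq\delta-1$, then $\exc(K)\leq1$.
\end{claim}

By parity, $\delta\geq5$, and $|K|\geq2$ since $k<\delta$. Take an
$st$-numbering of the end block that ends at the cut vertex. For
$2\leq j\leq|K|$, let $a_j\in[1,\delta-1]$ be the number of edges from the $j$-th
vertex to earlier ones. Then $k=\delta+\sum_j(\delta-2a_j)$. If every $a_j$ were
$1$ or $\delta-1$, we would have $k\equiv2\pmod{\delta-2}$, which is false. So
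$2\leq a_j\leq\delta-2$ for some $j$.

Build $T_K$ in this order. The first two vertices together have excess at most
$1+\rho^4$. Each later vertex acts through a flattening of $F_\delta$, and so
does not increase the excess. If $j=2$, the first two vertices already have
excess at most $1$, by Lemma \ref{lemgap}.(b) and Eq.~(\ref{eqeta}). If $j>2$,
the $j$-th vertex multiplies the excess by at most
$\exp(-\eta/\sigma^4)\leq\exp(-\rho^4)$. This proves Claim \ref{claim1}.

\begin{claim}\label{claim2}
Let $w$ be a cut vertex with at least one bad end piece. The union of $\{w\}$
and all the bad end pieces at $w$ has excess at most $1$.
\end{claim}

Suppose first that $d_w>\delta$. A bad piece with $k$ edges to $w$ has excess at
most $(1+\rho^2)^{k/\delta}$. Indeed, a single plain vertex has $k=\delta$. For a
larger piece, $1+\rho^4\leq(1+\rho^2)^{2/\delta}$ because $\rho^2\leq1/\delta$.
For a special vertex, $1.017<(1+\rho^2)^{1/5}$. Now Lemma \ref{lemslack} gives
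the claim. If $(\delta,d_w)=(4,5)$, note that the bad pieces use at most four
edges, by parity.

Suppose now that $d_w=\delta$, so that every piece has $k\leq\delta-1$. Call a
bad piece with $k=2$ a {\it bead}. By Claim \ref{claim1}, only beads and special
vertices can have excess greater than $1$. There are at most $\delta/2$ beads.
Each has at least two vertices, and so has excess at most $1+\rho^4$. If
$\delta\geq6$, the product of the excesses of all bad pieces at $w$ is therefore
at most $\exp(\eta/\sigma^4)$, by Eq.~(\ref{eqeta}). We distinguish three cases.

(i) The vertex $w$ has a loop. It has at least three non-loop edges, so
$\delta\geq5$, and its squared norm is at most $2^\delta-3\delta+6$. If
$\delta\geq6$, its excess is at most $1-3/\sigma^2\leq\exp(-\eta/\sigma^4)$, which
suffices. If $\delta=5$, the total excess is at most
$(23/\sigma^2)\cdot1.017^3<1$.

(ii) The vertex $w$ is plain and $\delta\geq6$. Apply $F_\delta$ to one of the
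pieces, choosing a bead if there is one. In general this does not increase the
excess, and for a bead it gains the factor $\exp(-\eta/\sigma^4)$ by Lemma
\ref{lemgap}.(a). This suffices.

(iii) The vertex $w$ is plain and $\delta\in\{4,5\}$. There are at most two
beads. Each has excess less than $1.035$ if $\delta=4$, and less than $1.01$ if
$\delta=5$. A bead with two vertices has the tensor $M_\delta$. The following
table gives the tensor of $w$ together with some small pieces, listed by the
number of legs present.
\begin{center}
\begin{tabular}{c|l|l|r|c}
$\delta$&pieces&tensor&squared norm&excess\\ \hline
5&two special vertices&$25,33,49,49$&13496&$<1/1.1$\\
5&one special vertex&$4,3,7,7,7$&591&$<1/1.024$\\
5&one two-vertex bead&$27,37,49,49$&14440&$<1/1.03$\\
4&one two-vertex bead&$12,15,20$&994&$<1/1.04$
\end{tabular}
\end{center}
Use the first row that applies. The excesses of the remaining pieces have
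product at most $1.017^3$, $1.01^2$, $1.01$ and $1.035$, respectively, so the
claim holds.

If no row applies, there is no special vertex and every bead has at least three
vertices. We argue as in (ii), using Eq.~(\ref{eqpiece}). For $\delta=5$ it
suffices that $2\rho^6\leq\eta/\sigma^4$, which is true. For $\delta=4$, a bead
with three vertices is a triangle with edge multiplicities $1,2,2$. Its tensor
is $\left(\begin{smallmatrix}13&14\\14&21\end{smallmatrix}\right)$, of squared
norm $1002<\sigma^6$, so its excess is less than $1$. The larger beads are
covered by $2\rho^8\leq\eta/\sigma^4$. This proves Claim \ref{claim2}.

\medskip
To finish, merge every bad end piece into its cut vertex, adding up the numbers
$m_i$. Call the resulting network $\tilde G$. By Claim \ref{claim2}, the merged
vertices are light. If $\tilde G$ has one vertex, then $Z(G)\leq\sigma^m$.

Otherwise give each light vertex $i$ an extra open leg of dimension one. Its
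tensor then has type $(\sigma^{m_i},0)$. Let $z$ be a vertex of $\tilde G$. A
component of $\tilde G-z$ either contains a merged vertex or is a component of
$G-z$. In the second case it contains an end piece that is not bad. Thus every
such component has an open leg, and Lemma \ref{lemtype} applies. The tensor of
$\tilde G$ has at least two legs, and its only entry is $Z(G)$. Hence $Z(G)$ is
the operator norm of a flattening, and $Z(G)\leq\sigma^m$.
\end{proof}

Applying Theorem \ref{thmupper} to the kernel completes the proof of Theorem
\ref{thmmain}.

\end{document}
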